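\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Step}{\textup{\textsc{Step}}}
\newcommand{\Reduce}{\textup{\textsc{Reduce}}}
\newcommand{\Clear}{\textup{\textsc{Clear}}}
\newcommand{\Solve}{\textup{\textsc{Solve}}}
\newcommand{\Main}{\textup{\textsc{Main}}}

\begin{document}

\title{A Maximal Independent Set in Almost Logarithmic Time\\
with Constant Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a network of finite automata can compute a maximal
independent set (MIS). In the stone age model of Emek and Wattenhofer,
every node of an arbitrary graph runs the same randomized automaton,
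whose size does not depend on the graph. A node cannot store its degree,
a random priority, or a round number. Since the model was introduced,
the best running time known for MIS has been $\bigO(\log^2 n)$, against
a lower bound of $\Omega(\log n)$.

We show that the correct exponent is $1$. For every $\varepsilon>0$
there is an automaton that computes an MIS of every $n$-node graph in
$\bigO(\log^{1+\varepsilon} n)$ time, in expectation and with high
probability. Its output is always correct. We first reach this bound
under the assumption that the nodes share a few loop counters. We then
remove the assumption by storing the counters in the neighborhoods of
high-degree nodes.

\medskip\noindent
\textbf{Keywords:} Maximal Independent Set, Distributed Algorithms,
Finite Automata, Stone Age Model
\end{abstract}

\section{Introduction}

A set of nodes is a maximal independent set (MIS) if it contains no two
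adjacent nodes and every other node has a neighbor in it. Computing an
MIS is a basic form of symmetry breaking. With message passing it takes
$\bigO(\log n)$ rounds~\cite{abi,luby}. The problem is also solved by
much weaker devices, such as the cells in the developing nervous system
of a fly~\cite{science}.

This paper studies the problem in the stone age model~\cite{ew}, which
was designed for such devices. Every node is a copy of one finite
automaton, and it can count the neighbors that display a given letter
only up to a constant. Emek and Wattenhofer gave an MIS algorithm for
this model that runs in $\bigO(\log^2 n)$ time. Their algorithm plays
coin-flipping tournaments among neighbors. A tournament may last
$\Theta(\log n)$ rounds, and it is only guaranteed to remove a constant
fraction of the edges in expectation. The faster algorithms known in
related models rely on a probability, a priority or a counter at each
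node, and an automaton has no room for these. To our knowledge it has
remained open whether constant memory forces the second logarithmic
factor, or any fixed power of it.

We show that it does not. For every $\varepsilon>0$ we give an automaton
that computes an MIS in $\bigO(\log^{1+\varepsilon} n)$ time on every
graph (Theorem~\ref{thm:main}). Since $\Omega(\log n)$ time is necessary,
this determines the exponent. Table~\ref{table:results} compares the
bounds.

The proof has two parts. In Section~\ref{sec:shared} we assume that all
nodes can repeat a block of instructions exactly $\mu$ times, for a
common number $\mu$. A tournament is slow because an automaton needs
about $s$ rounds to produce an event of probability $2^{-s}$. However,
one bit suffices to remember that such an event has occurred. We
therefore stop a tournament early and keep the survivors as a
\emph{reservoir}, from which many sparse samples can be drawn quickly.
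With $h$ layers of this recursion, $\bigO(\mu^{h+1})$ rounds reduce the
expected number of edges by a factor of $2^{\mu^h}$.

In Sections~\ref{sec:search} and~\ref{sec:conduct} the network builds
the loop counters itself. A node with $\mu$ private neighbors can count
to $\mu$ in unary and broadcast the resulting sequence of instructions.
Many nodes do this at once. They all produce the same sequence, so every
node can follow whichever copy arrives first, and no global leader is
needed. The sequence also contains a search for a node that can count to
$2\mu$, which lets the network do without knowledge of $n$.

The result has two limitations. The number of states grows as
$\varepsilon$ decreases, and we do not decide whether one automaton can
achieve $\bigO(\log n)$. Also, our nodes distinguish between zero, one
and at least two neighbors in a given state. The model permits this, but
the algorithm of~\cite{ew} only needs to distinguish zero from nonzero.

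\begin{table}[ht]
\caption{MIS on general graphs without knowledge of the network}
\label{table:results}
\centering
\begin{tabular}{l|l|l}
Reference & Assumptions & Running Time \\ \hline
\cite{sjx} & Beeps, collision detection, unbounded memory & $\bigO(\log n)$\\
\cite{ew} & Finite automata & $\bigO(\log^2 n)$\\
Theorem~\ref{thm:main} & Finite automata & $\bigO(\log^{1+\varepsilon} n)$\\
Standard (Section~\ref{sec:model}) & Finite automata (lower bound) & $\Omega(\log n)$
\end{tabular}
\end{table}

\section{Related Work}

The $\bigO(\log n)$-round algorithms for message passing are due to
Luby~\cite{luby} and to Alon, Babai and Itai~\cite{abi}. Khoury and
Schild~\cite{ks} recently showed that $\Omega(\log n/\log\log n)$ rounds
are needed even with unbounded messages. M\'etivier et al.~\cite{metivier}
exchange random priorities one bit at a time, and Afek et al.~\cite{beep}
carry out such comparisons with beeps. The base case of our recursion is
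a comparison of this kind, and we analyze it with the edge-counting
argument of~\cite{metivier}. Doubling a size estimate and spreading the
new value through a restart signal also appears in~\cite{beep}, where
each node stores the estimate.

Logarithmic time is possible with weak communication if memory is
unbounded. Scott, Jeavons and Xu~\cite{sjx} achieve it with beeps and
collision detection, by letting each node adjust its own beeping
probability. Irani and Luby~\cite{singing} achieve it in a model where a
node may sound many notes at once. Later work on MIS in the stone age
model has addressed topology changes~\cite{eu} and
self-stabilization~\cite{ek,gz}. It does not improve the
$\bigO(\log^2 n)$ bound for general graphs.

Several of our other tools have precedents. Running an MIS algorithm on
a sparse random sample is central to the sparsification of Ghaffari and
Uitto~\cite{gu}. Keeping a few intermediate states of a process that
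cannot be run backwards is the checkpointing idea of
Bennett~\cite{bennett} and Griewank~\cite{griewank}. Unary counters
spread over finite-state agents were used by Angluin, Aspnes and
Eisenstat~\cite{aae} in population protocols and by Gilbert and
Newport~\cite{gn} in single-hop beeping networks. Both have one leader in
a complete network. In a multi-hop network we cannot afford to elect a
leader, because the running time must not depend on the diameter.
Finally, numbering simulated rounds modulo $3$ is taken from the
synchronizer of~\cite{ew}.

\section{Model}
\label{sec:model}

The network is a simple undirected graph $G=(V,E)$ with $n$ nodes. A
\emph{protocol} consists of a finite set of states, an initial state and
a transition rule, none of which depends on $G$. In each round, a node
sees its own state and, for every state, whether $0$, $1$ or at least
$2$ of its neighbors were in that state at the end of the previous
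round. It flips a bounded number of fair coins and moves to a new state.

This is the synchronous stone age model with bounding parameter $2$, in
which each node transmits its state. The original model is asynchronous,
and a node queries only one letter per step. Theorems~3.1 and~3.4
of~\cite{ew} state that a protocol using locally synchronous rounds and
multiple-letter queries can be simulated in the original model with a
constant-factor increase in running time. Our bounds therefore hold
there as well.

Each state includes an output, which is \emph{undecided}, \emph{in} or
\emph{out}. All nodes start undecided, and in our protocol a decided
output never changes. As in~\cite{ew}, the running time is the time
until all nodes are decided. Decided nodes continue to relay signals.
Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are a protocol and a constant
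$C_\varepsilon$ with the following properties on every $n$-node graph.
\begin{enumerate}
\item At all times, the nodes with output \emph{in} are independent, and
every node with output \emph{out} is adjacent to one of them.
\item For every $\lambda\ge\max\{2,\log n\}$, with probability at least
$1-2^{-\lambda}$ all nodes are decided after
$C_\varepsilon\lambda^{1+\varepsilon}$ rounds.
\end{enumerate}
In particular, the protocol computes an MIS in
$\bigO(\log^{1+\varepsilon}n)$ rounds in expectation, and with
probability $1-n^{-c}$ for every constant $c$.
\end{theorem}

The lower bound of $\Omega(\log n)$ is the usual symmetry argument (see,
e.g., \cite{beep}). Run a protocol with $Q$ states on $n/2$ disjoint
edges. If the endpoints of an edge are in equal states, they remain so
for another round with probability at least $1/Q$. After
$\lfloor\log n/(2\log Q)\rfloor$ rounds, some edge is still symmetric
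with probability at least $1-e^{-\sqrt n/2}$.

We fix an integer $h\ge2$ with $2/h<\varepsilon$. The letter $C$ and the
$\bigO$-notation stand for constants that depend only on $h$, and $C$ may
change from line to line. We also fix an integer $\mu_0\ge16$ that is
sufficiently large in terms of $h$.

For a graph $H$, let $e(H)$ be its number of edges. The \emph{degree of
an edge} is the larger of the degrees of its endpoints. We write
\[
B_H(x)=\#\{\text{edges of $H$ of degree greater than }x\},\qquad
L_H(x)=\sum_{v\in V(H)}\min\{d_H(v),x\}.
\]
At most $L_H(x)$ edges have degree at most $x$. Neither quantity
increases when nodes are deleted.

\section{Using Shared Loop Counters}
\label{sec:shared}

An \emph{instruction} is a transition rule for one round, on a fixed
finite set of \emph{program states}. A \emph{program} is a finite text
built from instructions by concatenation and by loops of the form
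``repeat $\mu$ times'' with nonempty bodies. Given an integer
$\mu\ge\mu_0$, the text unrolls into a fixed sequence of instructions. In
this section and the next, all nodes execute this sequence in lockstep
and do not have to store the loop counters. Neither the text nor the
program states depend on $\mu$. By nesting and copying loops, a program
can repeat a block $a\mu^b$ times for any constants $a$ and $b$.

When a node \emph{joins}, it sets its output to \emph{in}. In the next
instruction its undecided neighbors set theirs to \emph{out}. An edge
\emph{survives} as long as both its endpoints are undecided.

\paragraph{Algorithm.}
Algorithm~\ref{alg:solve} defines procedures $\Step_i$, $\Reduce_i$ and
$\Clear_i$ for $0\le i<h$. When discussing index $i$ we write
\[
t=\mu^i,\qquad T=\mu^{i+1}.
\]
A set of nodes is represented by a flag at each of its members. To
\emph{draw a sample from a reservoir $W$ using $m$ coins}, every
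undecided node of $W$ flips $m$ coins. If all of them are heads, the node
leaves $W$ and enters the sample.

For $i\ge1$, the procedure $\Step_i$ receives fourteen disjoint samples
$X,Y,Z_0,\dots,Z_{11}$. It uses $X$ to estimate degrees, $Y$ to remove
edges whose endpoints have very different degrees, and the $Z_r$ to
remove the other edges recursively.

Give each sampled node a sequence of fresh coins. For a sample $S$, let
$S[j]$ consist of the nodes of $S$ whose first $jt$ coins are heads. The
\emph{class} of a node $v$ is
\[
c(v)=\min\{j\ge0: v\text{ has no neighbor in }X[j]\}.
\]
A node $v$ is \emph{marked} if $c(v)<12\mu$ and $v\in Y[c(v)+2]$. For
$5\le j\le12\mu-6$ we define the \emph{group} $V_j$ and its reservoir
$W_j$ by
\[
V_j=\{v: j\le c(v)\le j+5\},\qquad
W_j=V_j\cap Z_{j\bmod 12}[j-5].
\]
A node of $V_j$ is \emph{$j$-disturbed} if it has a neighbor in some
$W_{j'}$ with $j'>j$ and $j'\equiv j\pmod{12}$. Every node lies in at
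most six groups, and distinct groups with congruent indices are disjoint.

\begin{algorithm}[t]
\caption{MIS with shared loop counters.}
\label{alg:solve}
\begin{algorithmic}[1]
\Statex $\Step_0(X)$:
\State \quad\textbf{repeat} $12\mu$ times
\State \qquad each node of $X$ flips a coin, and leaves $X$ if it has
tails and a neighbor in $X$ has heads
\State \quad each node of $X$ with no neighbor in $X$ joins
\Statex $\Step_i(X,Y,Z_0,\dots,Z_{11})$, for $i\ge1$:
\State \quad find the marked nodes, the sets $W_j$, and their
$j$-disturbed members \label{line:classes}
\State \quad each marked node whose marked neighbors all have smaller
class joins \label{line:marked}
\State \quad\textbf{for} $r=0,\dots,11$
\State \qquad $W\gets\bigcup_{j\equiv r\ (\mathrm{mod}\ 12)}
\{v\in W_j: v\text{ is undecided and not $j$-disturbed}\}$
\State \qquad $\Reduce_{i-1}(W)$
\Statex $\Reduce_i(W)$:
\State \quad\textbf{repeat} $16\mu$ times
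\State \qquad draw $14$ samples from $W$, using $T$ coins for each
\State \qquad run $\Step_i$ on them \Comment{$\Step_0$ uses only the first}
\Statex $\Clear_0$:
\State \quad\textbf{repeat} $16\mu$ times: run $\Step_0$ on the set of
all undecided nodes
\Statex $\Clear_i$, for $i\ge1$:
\State \quad\textbf{repeat} $16\mu$ times
\State \qquad put all undecided nodes into a new reservoir
\State \qquad draw $14$ samples from it, using $t$ coins for each, and
run $\Step_i$ on them
\State \qquad $\Clear_{i-1}$
\Statex $\Solve$:
\State \quad $\Clear_{h-1}$
\State \quad each undecided node with no undecided neighbor joins
\end{algorithmic}
\end{algorithm}

A node cannot store its class, so Line~\ref{line:classes} encodes classes
by time. It runs in stages $0,1,\dots,12\mu-1$, and the nodes keep the
stage number modulo $12$. Each sampled node flips $t$ coins between
consecutive stages, and the nodes of $Y$ flip $2t$ coins before stage
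$0$. A node remembers whether all its coins so far were heads. In stage
$j$ the set $X[j]$ is thus flagged, and every sampled node learns whether
its class is $j$.

A marked node $v$ announces itself in stage $c(v)$. It joins in
Line~\ref{line:marked} exactly if no marked neighbor announces itself in
that stage or a later one. A node $v\in Z_r$ keeps its flags from the
last eleven stages, which lets it decide in stage $c(v)$ whether it lies
in $Z_r[j-5]$ for an index $j\equiv r$ with
$\max\{5,c(v)-5\}\le j\le c(v)$. If so, and if stage $j+5$ exists, then
$v$ enters $W_j$ in that stage and announces the label $r$. It is
$j$-disturbed exactly if a neighbor announces $r$ in a later stage.

This takes $\bigO(T)$ instructions and a constant number of flags, with
separate flags for each index $i$. By induction, $\Step_i$ has length
$\bigO(\mu^{i+1})$, while $\Reduce_i$ and $\Clear_i$ have length
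$\bigO(\mu^{i+2})$.

\begin{theorem}\label{thm:solve}
The program $\Solve$ has length $\bigO(\mu^{h+1})$. On a graph with at
most $n$ nodes and maximum degree at most $2^{\mu^h}$, the probability
that some node is undecided after $r\ge1$ runs of $\Solve$ is at most
$n^2\,2^{-r\mu^h}$.
\end{theorem}

\paragraph{Safety.}
Only undecided nodes join, and each of the three joining rules prevents
two neighbors from joining in the same instruction. The neighbors of a
node that joins are decided before anyone else can join. Hence the nodes
with output \emph{in} remain independent, whatever the coins and the
value of $\mu$.

\paragraph{Termination.}
We bound the number of surviving edges for each procedure in turn. We
will use the following observation throughout. The nodes that join in a
call of $\Step_i$ or $\Reduce_i$ belong to its input sets. Which of them
join depends only on these sets, their coins and the edges among them. We
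may therefore analyze a call in any induced subgraph $H$ of undecided
nodes that contains its input. Degrees and classes then refer to $H$ at
the start of the call.

Disjoint random sets $S_1,S_2,\dots\subseteq V(H)$ are
\emph{$p$-samples} if there are numbers $p_\ell\in[p/2,p]$ with the
following property. Conditioned on $S_1,\dots,S_{\ell-1}$, every node
outside these sets belongs to $S_\ell$ independently with probability
$p_\ell$. The first lemma shows that a reservoir keeps producing such
samples while the graph changes.

\begin{lemma}\label{lem:draw}
Let $W$ contain each node independently with probability $q>0$. Suppose
that samples are drawn from $W$ using $m$ coins each, and that between
draws we run procedures on nodes already drawn. Condition on the first
$\ell-1$ samples and on the coins of these procedures, where
$\ell\le2^{m-1}$. Then each undecided node not yet drawn belongs to the
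$\ell$-th sample independently, with a common probability
$p_\ell\in[q2^{-m}/2,\,q2^{-m}]$ that does not depend on the conditioning.
\end{lemma}

\begin{proof}
Let $\delta=2^{-m}$. Label each node of $W$ in advance with the first
draw in which all its $m$ coins are heads, and label the other nodes
$\infty$. The labels are independent. The conditioning determines which
nodes are decided at each draw. About an undecided node that has not
been drawn, it reveals only that its label is at least $\ell$. Hence
\[
p_\ell=\frac{q\delta(1-\delta)^{\ell-1}}{1-q+q(1-\delta)^{\ell-1}}.
\]
The denominator lies between $(1-\delta)^{\ell-1}$ and $1$, and
$(1-\delta)^{\ell-1}\ge1-\ell\delta\ge1/2$.
\end{proof}

Suppose that $\Step_i$ receives $p$-samples of $H$. An edge is \emph{in
range} if its degree lies in
\[
[\,1/p,\ 2^{11T}/p\,]\quad\text{for }i=0,\qquad\qquad
(\,2^{10t}/p,\ 2^{11T}/p\,]\quad\text{for }i\ge1.
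\]

\begin{lemma}\label{lem:base}
If $g$ edges of $H$ are in range, then the expected number of edges that
survive $\Step_0$ is at most $e(H)-g/16$.
\end{lemma}

\begin{proof}
Let $uv$ be in range and put $m=d(u)+d(v)$. Then
$1/2\le p_1m\le2^{11\mu+1}$. So there is an integer
$0\le j\le11\mu+2$ for which $\pi=p_12^{-j}$ satisfies
$1/4<\pi m\le1/2$. Let $A_{u,v}$ be the event that $u$ is the only node
of $N(u)\cup N(v)$ that is initially in $X$ and whose first $j$ coins are
heads. We have
\[
\Pr[A_{u,v}]\ge\pi(1-m\pi)\ge\frac1{8m}.
\]
On this event all neighbors of $u$ are outside $X$ after $j$ flips, so
$u$ joins and $v$ is decided.

For fixed $v$ the events $A_{u,v}$ are disjoint. Indeed, if $u'\ne u$ has
parameter $j'\ge j$, then $A_{u',v}$ requires that $u'\in X$ and that its
first $j$ coins be heads, which $A_{u,v}$ forbids. The expected number of
edges removed is therefore at least
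\[
\frac12\sum_v d(v)\Pr[v\text{ is decided}]
\ \ge\ \frac12\sum_{uv\text{ in range}}\frac{d(v)+d(u)}{8(d(u)+d(v))}
\ =\ \frac g{16}.\qedhere
\]
\end{proof}

The next two lemmas are proved together by induction on $i$.
Lemma~\ref{lem:step} for index $i$ uses Lemma~\ref{lem:reduce} for index
$i-1$. Lemma~\ref{lem:reduce} for index $i$ uses Lemma~\ref{lem:step} for
index $i$, or Lemma~\ref{lem:base} if $i=0$.

\begin{lemma}\label{lem:step}
Let $i\ge1$, and suppose that $\Step_i$ receives $p$-samples of $H$ with
$p\le2^{-t}$. The expected number of edges in range that survive is at
most $C2^{-t}e(H)$.
\end{lemma}

\begin{lemma}\label{lem:reduce}
Let $W$ contain each node of $H$ independently with probability $q>0$.
The expected number of edges of $H$ that survive $\Reduce_i(W)$ is at
most
\[
C\left(2^{-T}e(H)+B_H(2^{11T}/q)+L_H(2^{2T}/q)\right).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
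Put $\eta=2^{-t}$ and $D_j=2^{jt}/p$. Each node lies in $X[j]$
independently, with a probability between $1/(2D_j)$ and $1/D_j$.

\emph{Classes estimate degrees.} Let $\gamma(v)$ be the least integer
$\gamma\ge0$ with $d(v)\le D_\gamma$. Call $v$ \emph{accurate} if
$|c(v)-\gamma(v)|\le1$. Writing $\gamma=\gamma(v)$, we have
\[
\Pr[c(v)>\gamma+1]\le\frac{d(v)}{D_{\gamma+1}}\le\eta,\qquad
\Pr[c(v)\le\gamma-2]\le
\exp\left(-\frac{D_{\gamma-1}}{2D_{\gamma-2}}\right)\le2\eta,
\]
where the second event is empty if $\gamma<2$. So $v$ is inaccurate with
probability at most $3\eta$. An accurate node satisfies
\begin{equation}\label{eq:accurate}
d(v)\le D_{c(v)+1},\qquad\text{and}\qquad
d(v)>D_{c(v)-2}\quad\text{if }c(v)\ge2.
\end{equation}
A node belongs to one of the samples with probability at most $14\eta$.
Thus in expectation at most $34\eta e(H)$ edges have an inaccurate or a
sampled endpoint, and we disregard these edges.

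For every other edge in range, the larger $\gamma$-value of its endpoints
lies between $11$ and $11\mu$. Hence the larger class lies between $10$
and $11\mu+1$. Call the edge \emph{far} if the two classes differ by at
least $6$, and \emph{near} otherwise. From now on we condition on $X$ and
its coins. This fixes all classes.

\emph{Far edges.} For an accurate node $v$, let $F(v)$ be the set of its
accurate neighbors $u\notin X$ with $c(u)\le c(v)-6$ and $c(u)<12\mu$.
Every far edge joins some $v$ to a node of $F(v)$. We claim that in
expectation at most $3\eta d(v)$ edges between $v$ and $F(v)$ survive.
This is clear if $|F(v)|\le\eta d(v)$.

Otherwise $c(v)\ge6$, and \eqref{eq:accurate} gives $|F(v)|>D_{c(v)-3}$.
The nodes of $F(v)$ are marked independently, each with probability at
least $1/(2D_{c(v)-4})$. So none of them is marked with probability at
most $\exp(-2^t/2)\le2\eta$. Now condition on $u$ being the first marked
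node of $F(v)$ in a fixed order. Each neighbor of $u$ of class at least
$c(u)$ is marked with conditional probability at most $1/D_{c(u)+2}$.
Since $d(u)\le D_{c(u)+1}$, the node $u$ fails to join with probability
at most $\eta$. Hence $v$ stays undecided with probability at most
$3\eta$, which proves the claim. In expectation, at most $6\eta e(H)$ far
edges survive.

\emph{Near edges.} Let $j$ be the smaller class on a near edge. Then
$5\le j\le11\mu+1\le12\mu-6$, and both endpoints lie in $V_j$. An
accurate node of $V_j$ has at most $D_{j+6}$ neighbors. Each of them
belongs to some $W_{j'}$ with $j'>j$ and $j'\equiv j$ with probability at
most $1/D_{j+7}$. So the edge has a $j$-disturbed endpoint with
probability at most $2\eta$, and we disregard such edges too.

Fix $j$ and let $r=j\bmod12$. Let $H_j$ be the subgraph induced by the
nodes of $V_j$ that are not $j$-disturbed, lie in none of
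$X,Y,Z_0,\dots,Z_{r-1}$, and are undecided when call $r$ of
$\Reduce_{i-1}$ begins. Every surviving near edge that we have not
disregarded is an edge of some $H_j$ that survives the corresponding
call.

Condition further on $Y,Z_0,\dots,Z_{r-1}$ and their coins, on the calls
before call $r$, and on the sets $W_{j'}$ with $j'>j$ and $j'\equiv j$.
This determines $H_j$. The groups $V_{j'}$ are disjoint from $V_j$, so
each node of $H_j$ still belongs to $W_j$ independently, with a common
probability $q$ that satisfies
\[
\frac1{2D_{j-5}}\le q\le\frac1{D_{j-5}}.
\]
The part of the reservoir of call $r$ that lies in $V_j$ is exactly
$W_j\cap V(H_j)$. No edge joins this part to the rest of the reservoir,
since the endpoint in the lower group would be disturbed. Its nodes
therefore behave as in a run of $\Reduce_{i-1}$ on $H_j$ alone. Nodes
that join in other groups can only remove more edges of $H_j$.

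By Lemma~\ref{lem:reduce} for index $i-1$, the expected number of
surviving edges of $H_j$ is at most
\[
C\left(\eta\,e(H_j)+B_{H_j}(D_{j+6})+L_{H_j}(2D_{j-3})\right).
\]
By \eqref{eq:accurate}, an accurate $v\in V_j$ has $d(v)\le D_{j+6}$ and
$2D_{j-3}\le2\eta d(v)$. So this expression is at most
\[
C\sum_{v\in V_j}d(v)\bigl(3\eta+2\cdot\mathbf 1[v\text{ is inaccurate}]\bigr).
\]
Each node lies in at most six groups. Summing over $j$ and averaging over
$X$ and its coins gives $C\eta e(H)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Put $p=q2^{-T}$, $\rho=2^{-t/16}$ and
$R=B_H(2^{11T}/q)+L_H(2^{2T}/q)$. Let $H^{(r)}$ be the subgraph induced
by the nodes that are undecided and not yet drawn after $r$ iterations,
and let $e_r=e(H^{(r)})$. There are $224\mu\le2^{T-1}$ draws in total. By
Lemma~\ref{lem:draw}, given the first $r$ iterations, the next call of
$\Step_i$ receives $p$-samples of $H^{(r)}$.

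An edge of $H^{(r)}$ that is not in range has degree greater than
$2^{11T}/q$, or degree at most $2^{10t}/p\le2^{2T}/q$. There are at most
$R$ such edges. We conclude that
\[
\Ex[e_{r+1}]\le\rho\,\Ex[e_r]+R.
\]
For $i=0$ this follows from Lemma~\ref{lem:base}, since $15/16\le\rho$.
For $i\ge1$ it follows from Lemma~\ref{lem:step}, since $C2^{-t}\le\rho$
when $\mu_0$ is large. As $1/(1-\rho)\le24$, we get
$\Ex[e_r]\le\rho^re(H)+24R$. In particular
$\Ex[e_{16\mu}]\le2^{-T}e(H)+24R$.

A surviving edge outside $H^{(16\mu)}$ was in some $H^{(r)}$ when one of
its endpoints was drawn in iteration $r+1$. The expected number of such
edges is at most
\[
28p\sum_{r<16\mu}\Ex[e_r]
\ \le\ 28\cdot2^{-T}\bigl(24\,e(H)+16\mu\cdot24R\bigr)
\ \le\ C\bigl(2^{-T}e(H)+R\bigr).\qedhere
\]
\end{proof}

The procedure $\Reduce_i$ may leave the edges of small degree. The
procedure $\Clear_i$ removes these as well, by passing them to
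$\Clear_{i-1}$.

\begin{lemma}\label{lem:clear}
Let $H$ be the graph induced by all undecided nodes. The expected number
of edges that survive $\Clear_i$ is at most $2^{-T}e(H)+C\,B_H(2^{11T})$.
\end{lemma}

\begin{proof}
Put $B=B_H(2^{11T})$ and $\rho=2^{-t/16}$. It suffices to show that an
iteration that starts with $m$ edges ends with at most $\rho m+CB$ edges
in expectation. For $i=0$ this is Lemma~\ref{lem:base} with $p=1$.

For $i\ge1$, Lemma~\ref{lem:draw} with $q=1$ shows that $\Step_i$
receives $p$-samples with $p=2^{-t}$. Let $H'$ be the graph of undecided
nodes after this call. An edge of degree greater than $2^{11t}$ in $H'$
either was in range or is counted by $B$. By Lemma~\ref{lem:step},
\[
\Ex[B_{H'}(2^{11t})]\le C2^{-t}m+B.
\]
By induction, the expected number of edges after $\Clear_{i-1}$ is at
most $2^{-t}m+C(C2^{-t}m+B)$. This is at most $\rho m+CB$ when $\mu_0$ is
large.
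\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
The length was computed above. For $i=h-1$ we have $T=\mu^h$ and
$B_H(2^{11T})=0$. By Lemma~\ref{lem:clear}, the expected number of edges
that survive $r$ calls of $\Clear_{h-1}$ is at most $n^22^{-r\mu^h}$. If
no edge survives, the last line of $\Solve$ decides all remaining nodes.
\end{proof}

\section{Searching for Larger Counters}
\label{sec:search}

Theorem~\ref{thm:solve} does not apply if some degrees exceed
$2^{\mu^h}$. A node of such a degree, however, has enough neighbors to
store a counter larger than $\mu$. In this section we use loops of length
$\mu$ to find nodes with exactly $2\mu$ private neighbors each. All nodes
of $G$ take part, whether decided or not.

\paragraph{Algorithm.}
We use two subroutines. A \emph{slot test} on a set $S$ has $2\mu$ slots.
In each slot, every node of $S$ that has not yet spoken flips $\mu$ coins
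and speaks if all are heads. A node \emph{passes} if it hears a neighbor
in every slot. A node that passes certainly has at least $2\mu$ neighbors
in $S$. Conversely, a member of $S$ speaks in any given slot with
probability at least $2^{-\mu-1}$. So a node with at least $2^{2\mu}$
neighbors in $S$ fails with probability at most
$2\mu\exp(-2^{\mu-1})\le1/4$.

In an \emph{election}, a node $x$ chooses among a nonempty set of its
neighbors, called contenders. In each \emph{flip} the contenders toss
coins, and $x$ reports whether any of them has heads. If so, those with
tails withdraw. At least one contender always remains, and two given
contenders both remain after $z$ flips with probability at most $2^{-z}$.
The node $x$ can see whether exactly one remains.

The search repeats the \emph{trial} shown in Algorithm~\ref{alg:trial}.
Initially there are no candidates and no owners.

\begin{algorithm}[ht]
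\caption{One trial.}
\label{alg:trial}
\begin{algorithmic}[1]
\State Run a slot test on $V$. A node that passes and has no candidate
within distance $2$ becomes a \emph{candidate}. \label{line:enter}
\State Each candidate flips a coin. It stops being a candidate if it has
tails and a candidate within distance $2$ has heads. \label{line:knock}
\State A candidate with no other candidate within distance $2$ becomes an
\emph{owner}, unless it is one already. The neighbors of a new owner form
its \emph{pool}. \label{line:owner}
\State Each pool member flips a coin. Run a slot test on those with
heads. If an owner passes, its members with tails leave its pool.
\label{line:shrink}
\State Erase all recruit flags. Each owner holds $2\mu$ successive
elections of $6\mu$ flips among the members of its pool that are not yet
recruits. If exactly one contender remains, it becomes a \emph{recruit}.
\State An owner all of whose $2\mu$ elections produced a recruit
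\emph{finishes}. This instruction changes no recruit flag.
\label{line:finish}
\end{algorithmic}
\end{algorithm}

The condition in Line~\ref{line:owner} can be checked exactly. It holds
for a candidate $x$ if and only if no neighbor of $x$ is a candidate and
every neighbor of $x$ sees exactly one candidate.

The program $\Main$ starts from given outputs in which the nodes with
output \emph{in} are independent. Its first instruction sets all their
undecided neighbors to \emph{out}. It then repeats the following
\emph{cycle} forever: run $\Solve$, and then run $\mu^h$ trials. A trial
has length $\bigO(\mu^2)$, so a cycle has length $\bigO(\mu^{h+2})$.

\begin{theorem}\label{thm:progress}
For every integer $\Lambda\ge\max\{1,\log n\}$ there is a number $K$ with
$\Lambda\le K=\bigO(\mu^2(\mu^h+\Lambda))$ such that the following hold
for $\Main$.
\begin{enumerate}
\item For each node $v$, with probability at least
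$1-3\cdot2^{-\Lambda}$, within the first $K$ instructions either $v$ is
decided or a node at distance $\bigO(K)$ from $v$ finishes.
\item If $\mu^h\ge3\Lambda$, then with probability at least
$1-2^{-\Lambda}$ all nodes are decided by the first run of $\Solve$,
which ends within the first $K$ instructions.
\end{enumerate}
\end{theorem}

\paragraph{Safety.}
An owner remains a candidate forever, because no other candidate can
appear within distance $2$ of it. Any two owners are therefore at
distance at least $3$. Every pool member hears exactly one owner, and an
owner hears only members of its own pool. An owner has passed the test in
Line~\ref{line:enter}, and its pool shrinks only to a set on which it has
passed a test. So a pool always has at least $2\mu$ members. An owner
that finishes has exactly $2\mu$ recruits among its neighbors.

\paragraph{Termination.}
We first show that the search succeeds near every node of large degree.

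\begin{lemma}\label{lem:search}
There is a constant $C_0\ge3$ with the following property. If
$d(w)\ge2^{2\mu}$ and $\Lambda\ge\log n$ is an integer, then with
probability at least $1-3\cdot2^{-\Lambda}$ a node within distance
$C_0\Lambda$ of $w$ finishes within $C_0\Lambda$ trials.
\end{lemma}

\begin{proof}
Assign a coin for Line~\ref{line:knock} to every node in every trial.
With probability at least $1-4^{-\Lambda}-n^22^{-3\Lambda}\ge
1-2\cdot2^{-\Lambda}$, the following both hold. The node $w$ passes the
test of Line~\ref{line:enter} in one of the first $\Lambda$ trials, and
no two nodes have equal coins in all of the trials
$\Lambda+1,\dots,4\Lambda$. Assume that this is the case.

When $w$ first passes, there is a candidate within distance $2$ of $w$
after Line~\ref{line:enter}. Place a token on it. Whenever the holder of
the token is eliminated, move the token to a candidate with heads within
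distance $2$. That candidate survives the trial.

Two simultaneous candidates within distance $2$ began their current
candidacies in the same trial, since otherwise the earlier one would have
blocked the later one. So the holder of the token has always been a
candidate since trial $\Lambda$ or earlier. Let $x$ hold the token after
trial $4\Lambda$. Another candidate within distance $2$ of $x$ would have
had the same coins as $x$ in trials $\Lambda+1,\dots,4\Lambda$, which we
have excluded. Hence $x$ is an owner, and $\dist(w,x)\le8\Lambda+2$.

Consider a later trial, and let $P$ be the pool of $x$ at its start.
Suppose that $|P|\ge2^{2\mu+2}$. By Chebyshev's inequality, with
probability at least $3/4$ the number of heads in Line~\ref{line:shrink}
lies between $|P|/4$ and $3|P|/4$. In that case $x$ passes with
probability at least $3/4$. So the pool shrinks to at most $3|P|/4$
members with probability at least $1/2$. If instead $|P|<2^{2\mu+2}$,
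then some election fails with probability at most
$2\mu\cdot2^{4\mu+4}\cdot2^{-6\mu}\le1/2$.

Thus each trial, whatever the past, has probability at least $1/2$ of
shrinking the pool in this way or letting $x$ finish. The pool can shrink
in this way at most $\log_{4/3}n\le3\Lambda$ times. By a Chernoff bound,
$x$ finishes within $\bigO(\Lambda)$ further trials with probability at
least $1-2^{-\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:progress}]
Let $r=\lceil C_0\Lambda/\mu^h\rceil$, and let $K$ be the number of
instructions up to the end of cycle $r$. These instructions include at
least $C_0\Lambda$ trials. If a node within distance $K$ of $v$ has
degree greater than $2^{\mu^h}\ge2^{2\mu}$, then the first claim follows
from Lemma~\ref{lem:search}.

Otherwise, consider the subgraph induced by the nodes within distance $K$
of $v$. With the same coins, the state of $v$ after $K$ instructions is
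the same in this subgraph as in $G$. Trials do not change outputs, so
Theorem~\ref{thm:solve} applies. It shows that $v$ is undecided with
probability at most $n^22^{-r\mu^h}\le2^{-\Lambda}$.

If $\mu^h\ge3\Lambda$, then all degrees in $G$ are at most $2^{\mu^h}$.
The second claim is then Theorem~\ref{thm:solve} for a single run.
\end{proof}

\section{MIS Without Shared Loop Counters}
\label{sec:conduct}

We now return to the model of Section~\ref{sec:model} and prove
Theorem~\ref{thm:main}. Components do not interact, so we describe the
execution within one component.

\paragraph{Algorithm.}
The nodes pass through \emph{levels} $\ell=0,1,2,\dots$. In level $\ell$
they simulate $\Main$ with $\mu=2^\ell\mu_0$. The instructions are issued
by nodes called \emph{conductors}. In level $0$ every node is a conductor
and keeps the loop counters in its own state, which is possible because
$\mu_0$ is a constant. In a later level the conductors are at pairwise
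distance at least $3$, and each has exactly $\mu$ neighbors flagged as
\emph{helpers}.

Such a conductor stores its position in the text of $\Main$. Each helper
has one flag for each loop in the text. On entering a loop, the conductor
tells all its helpers to raise the flag of that loop. After each pass
through the body, it holds an election among the helpers whose flag is
raised, and continues until exactly one contender remains. That helper
lowers its flag. The loop ends when no raised flag is left, which happens
after exactly $\mu$ passes.

Preparing the next instruction takes a bounded number of these
operations. Let $\Delta_i(x)$ be the number of rounds that conductor $x$
needs to prepare instruction $i$, counted from its execution of
instruction $i-1$. Every preparation begins with a short wait, so that
the helpers have entered the level and $\Delta_i(x)\ge3$. In level $0$ we
set $\Delta_i(x)=3$. Each preparation uses fresh coins, so the variables
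$\Delta_i(x)$ are independent of each other and of the coins of $\Main$.
An election lasts more than $2\log\mu+z$ flips with probability at most
$2^{-z}$. Hence
\begin{equation}\label{eq:prepare}
\Pr[\Delta_i(x)>C(\log\mu+z)]\le2^{-z}\qquad\text{for all integers }z\ge0.
\end{equation}

Algorithm~\ref{alg:protocol} gives the rules of the protocol. We regard
entering a level as executing instruction $0$. A node whose last
instruction is number $i$ displays the name of that instruction and its
program states after instructions $i-1$ and $i$. It also displays $i$ and
its level. We first treat these two numbers as integers, and show below
that their residues modulo $3$ suffice.

\begin{algorithm}[ht]
\caption{One round at a node in level $\ell$ whose last instruction is
number $i$.}
\label{alg:protocol}
\begin{algorithmic}[1]
\If{a neighbor is in level $\ell+1$}
  \State enter level $\ell+1$ as a non-conductor
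\ElsIf{this node is a conductor and completes the preparation of
instruction $i+1$}
  \State execute instruction $i+1$, and start to prepare instruction $i+2$
\ElsIf{a neighbor in level $\ell$ displays instruction $i+1$}
  \State execute instruction $i+1$, and stop conducting for the rest of
  this level
\EndIf
\If{this node has just finished (Line~\ref{line:finish} of
Algorithm~\ref{alg:trial})}
  \State enter level $\ell+1$ as a conductor
\EndIf
\Statex On entering a level: keep the output, become a helper if and only
if currently a recruit, and reset everything else.
\end{algorithmic}
\end{algorithm}

\paragraph{Safety.}
We start with the \emph{uninterrupted run} of a level, in which the rules
for entering the next level are switched off. Let $a_i(v)$ be the round
in which $v$ executes instruction $i$. Let $A_i$ be the set of nodes that
are still conductors after executing it. Entry into a level spreads from
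its conductors at one hop per round, so the identity
\begin{equation}\label{eq:wave}
a_i(v)=\min_{x\in A_i}\bigl(a_i(x)+\dist(x,v)\bigr)
\end{equation}
holds for $i=0$.

\begin{lemma}\label{lem:simulate}
In the uninterrupted run, \eqref{eq:wave} holds for all $i$, and
$a_{i+1}(v)\ge a_i(v)+3$. The program states are those of a lockstep
execution of $\Main$. Moreover, for every node $v$ and every $K\ge1$,
\[
\Pr\bigl[a_K(v)-a_0(v)>CK\log\mu\bigr]\le2^{-K}.
\]
\end{lemma}

\begin{proof}
Assume \eqref{eq:wave} for $i$. All conductors prepare the same
instruction $i+1$, and it spreads at one hop per round. Therefore
\begin{equation}\label{eq:next}
a_{i+1}(v)=\min_{x\in A_i}
\bigl(a_i(x)+\Delta_{i+1}(x)+\dist(x,v)\bigr).
\end{equation}
The right side is at least $a_i(v)+3$, so every node has executed
instruction $i$ when instruction $i+1$ reaches it. By the triangle
inequality, a conductor that receives the instruction strictly before
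completing its own preparation does not attain the minimum for any $v$.
Every minimizer thus belongs to $A_{i+1}$, and \eqref{eq:wave} follows
for $i+1$.

By \eqref{eq:wave}, neighbors $u$ and $v$ satisfy $|a_i(u)-a_i(v)|\le1$.
So when $v$ executes instruction $i+1$, the node $u$ has executed
instruction $i$ and has not executed instruction $i+2$. It therefore
still displays its program state after instruction $i$. The counts of
these program states, truncated at $2$, can be computed from the
truncated counts of the displayed states. Hence $v$ makes the same
transition as in a lockstep execution. The instruction numbers of
neighbors never differ by more than one, so their residues modulo $3$
suffice.

Finally, let $x_i$ be the first minimizer in \eqref{eq:wave} for $v$, in
a fixed order of the nodes. By \eqref{eq:next},
\[
a_{i+1}(v)\le a_i(v)+\Delta_{i+1}(x_i).
\]
The node $x_i$ is determined by the entry times and the preparation times
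of the first $i$ instructions. So \eqref{eq:prepare} holds for
$\Delta_{i+1}(x_i)$ conditioned on all of these. It follows that
$a_K(v)-a_0(v)$ is stochastically dominated by $C(K\log\mu+S)$, where $S$
is the number of fair coin flips needed to see $K$ heads. By Hoeffding's
inequality, $\Pr[S>8K]\le2^{-K}$.
\end{proof}

Next we consider the change of levels. Let $\tau_\ell(v)$ be the round in
which $v$ enters level $\ell$, with $\tau_0(v)=0$.

\begin{lemma}\label{lem:levels}
In terms of the uninterrupted run of level $\ell$,
\begin{equation}\label{eq:switch}
\tau_{\ell+1}(v)=\min\bigl\{a_i(x)+\dist(x,v):
x\text{ finishes at instruction }i\bigr\},
\end{equation}
where $\min\varnothing=\infty$. From its entry into level $\ell$ until
this round, $v$ behaves as in the uninterrupted run. If level $\ell+1$ is
entered, then its conductors are at pairwise distance at least $3$, and
each has exactly $2\mu$ helpers among its neighbors.
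\end{lemma}

\begin{proof}
The right side of \eqref{eq:switch} differs by at most one between
neighbors. We use induction on the round. Before the round given by
\eqref{eq:switch}, the node $v$ does not finish and sees no neighbor in
level $\ell+1$. Its neighbors in level $\ell$ have so far behaved as in
the uninterrupted run, so $v$ does too. In that round it either sees a
neighbor in level $\ell+1$ or finishes. This proves the first two claims.

The new conductors are owners in the uninterrupted run, so they are at
pairwise distance at least $3$. Suppose that $x$ becomes a conductor by
executing instruction $i$ in round $s$. Each neighbor of $x$ enters level
$\ell+1$ in round $s$ or $s+1$. By Lemma~\ref{lem:simulate}, it has
executed instruction $i-1$ by round $s-2$, and it would not execute
instruction $i+1$ before round $s+2$. Instruction $i$ changes no recruit
flag. So the helpers adjacent to $x$ are exactly its $2\mu$ recruits.
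\end{proof}

By induction on $\ell$, the two lemmas apply to every level that is
entered. By \eqref{eq:wave} and \eqref{eq:switch}, neighbors enter a
level at most one round apart, and $\tau_{\ell+1}(v)\ge\tau_\ell(v)+3$.
So the levels of neighbors differ by at most one, and levels too can be
stored modulo $3$. The protocol thus has finitely many states.

The nodes with output \emph{in} on entry into level $\ell+1$ are among
those with output \emph{in} in the uninterrupted run of level $\ell$. By
induction and the safety of $\Solve$, they are independent. If a change
of level prevents a neighbor of such a node from being set to \emph{out},
then the first instruction of $\Main$ does this before any node joins in
the new level. A node is set to \emph{out} only after it sees a neighbor
with output \emph{in}. This proves the first part of
Theorem~\ref{thm:main}.

\paragraph{Termination.}
Fix $\lambda\ge\max\{2,\log n\}$, and let $\Lambda=\lceil C_1\lambda\rceil$
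for a sufficiently large constant $C_1$. Let $\ell^*$ be the first level
with $\mu^h\ge3\Lambda$. There are $\bigO(\log\Lambda)$ levels up to
$\ell^*$. In each of them $\mu=\bigO(\Lambda^{1/h})$, so the number $K$
of Theorem~\ref{thm:progress} is $\bigO(\Lambda^{1+2/h})$.

Fix a node $v$ and a level $\ell\le\ell^*$. Condition on the coins of all
earlier levels, and suppose that $v$ enters level $\ell$. This fixes the
entry times, the conductors and the initial outputs of level $\ell$,
while the coins of level $\ell$ are fresh. By Lemma~\ref{lem:simulate}
and $K\ge\Lambda$, with probability at least $1-2^{-\Lambda}$ we have
\[
a_K(v)\le\tau_\ell(v)+\bigO(K\log\mu).
\]

Suppose first that $\ell<\ell^*$. By Theorem~\ref{thm:progress}, with
probability at least $1-3\cdot2^{-\Lambda}$ one of two things happens in
the first $K$ instructions of the uninterrupted run. If $v$ is decided,
then in the actual execution $v$ is decided or has left the level by
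round $a_K(v)$. If a node $x$ at distance $\bigO(K)$ finishes, then
\eqref{eq:wave} and \eqref{eq:switch} give
\[
\tau_{\ell+1}(v)\le a_K(x)+\dist(x,v)\le a_K(v)+2\dist(x,v)
=a_K(v)+\bigO(K).
\]
In both cases $v$ spends $\bigO(K\log\mu)$ rounds undecided in level
$\ell$.

Now let $\ell=\ell^*$. No node finishes before the first run of $\Solve$
has ended. By \eqref{eq:wave} and \eqref{eq:switch}, the node $v$
therefore executes all of this run before it can leave the level. By the
second part of Theorem~\ref{thm:progress}, it is decided by round
$a_K(v)$ with probability at least $1-2^{-\Lambda}$.

We take a union bound over all nodes and all levels up to $\ell^*$. The
total failure probability is $\bigO(n2^{-\Lambda}\log\Lambda)$, which is
at most $2^{-\lambda}$ when $C_1$ is large. If there is no failure, every
node is decided within
\[
\bigO\bigl(\Lambda^{1+2/h}\log^2\Lambda\bigr)=\bigO(\lambda^{1+\varepsilon})
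\]
rounds, because $2/h<\varepsilon$. Taking $\lambda$ proportional to
$\log n$ gives the high-probability bound, and integrating the tail gives
the bound on the expectation. Theorem~\ref{thm:main} follows. \qed

\end{document}
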